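\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eqn}[1]{(\ref{#1})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bI}{{\bf I}}
\newcommand{\cg}{{\cal G}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The speed of a finite particle system with distributed synchronization and an arbitrary jump distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baryshnikov and Stolyar studied $n$ particles on the line, each of which jumps forward on its own at rate $\lambda$ and, at rate $1$, catches up with a randomly sampled particle. They proved that the steady-state speed $v_n$ increases to the critical speed $v_{**}\le\infty$ of the mean-field dynamics. We locate $v_n$ for each finite $n$, assuming only that the jump size has finite mean.

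Let $vR(v)$ be the rate at which a right boundary, moving at speed $v<v_{**}$, cuts length off the jumps of a particle in the mean-field traveling wave behind it. We prove that
$$
c/\log^3 n \;\le\; nR(v_n)\;\le\; 2, \qquad n\ge 2,
$$
where $c>0$ depends on $\lambda$ but not on the jump distribution. The upper bound has the right order for power tails. For exponential jumps, the lower bound corresponds to the $3\log\log n$ term predicted by Brunet, Derrida, Mueller and Munier.

Up to a constant factor, $R$ is given by a linear equation. We use this to characterize the distributions for which $v_{**}-v_n$ has the Brunet--Derrida order $\log^{-2}n$. In a regime where the order is $\log\log n/\log n$ instead, we obtain a three-term expansion.
\end{abstract}

\section{Introduction}

\subsection{Model, motivation and (informally) main results}

This paper is about a system of $n$ particles on the real line, introduced by Baryshnikov and Stolyar \cite{BS}. At rate $\lambda>0$ a particle advances by an independent copy of a random variable $Z>0$, which has CDF $J(\cdot)$ and finite mean. At rate $1$ it samples another particle and, if that one is further to the right, moves to it. One may think of agents whose local clocks advance autonomously and are kept together by peer-to-peer communication.

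The system has a steady-state speed $v_n$. The main theorem of \cite{BS} says that, for every $J$,
$$
v_n\uparrow v_{**}=\inf_{\zeta>0}V(\zeta), \qquad V(\zeta)=\frac{1+\lambda(\E e^{\zeta Z}-1)}{\zeta}.
$$
It does not say how many particles it takes to reach a given speed $v<v_{**}$. The simulations in \cite{BS} suggest that this number is very large, and the rate of convergence is left there as an open question.

We answer the question in the same generality as the theorem. The answer involves the mean-field traveling wave behind a right boundary moving at speed $v$. Jumps that would cross the boundary are shortened. Let $vR(v)$ be the length lost in this way, per particle and per unit time. Our results are the following.

\begin{itemize}
\item For every $J$ and every $n\ge2$ we have $c/\log^3 n\le nR(v_n)\le 2$, where $c>0$ depends only on $\lambda$ (Theorem~\ref{thm-main}). Thus $2/R(v)$ particles suffice to reach speed $v$, and this number exceeds the necessary one by a factor of order at most $\log^3(1/R(v))$.

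\item Up to a factor depending only on $\lambda$, $R(v)$ can be computed from the linearized wave equation, whose solution is an explicit series (Theorem~\ref{thm-linear}).

\item When $v_{**}<\infty$, we derive rates of convergence (Theorem~\ref{thm-rates}).
\begin{itemize}
\item The gap $v_{**}-v_n$ has order $\log^{-2}n$ if and only if $V'=0$ and $V''<\infty$ at the minimizer of $V$. Otherwise it is of larger order.
\item If $\pr\{Z>x\}\sim bx^{-\beta}e^{-\alpha x}$ with $\beta>2$, and $\lambda$ is below an explicit threshold, then
$$
v_{**}-v_n=\frac{A_1}{\log n}\big[(\beta-2)\log\log n+2\log\log\log n+A_2+o(1)\big],
$$
with explicit $A_1$ and $A_2$.
\end{itemize}
\end{itemize}

The same results hold for the branching-selection system in which a split of one particle removes the left-most particle (Section~\ref{sec-selection}).

\subsection{Previous work and discussion of our results}

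The convergence $v_n\to v_{**}$ for the Brownian version of the model is due to Groisman, Jonckheere and Mart\'inez \cite{GJM}. For the present model, Jonckheere and Shneer \cite{JS} recently constructed mean-field traveling waves for general jump distributions with an exponential moment.

Rates of convergence have mostly been studied for branching-selection systems. Brunet and Derrida \cite{BD} predicted the order $\log^{-2}n$ by putting a cutoff $1/n$ in the mean-field equation. Brunet, Derrida, Mueller and Munier \cite{BDMM} refined the prediction by replacing $\log n$ with $\log n+3\log\log n$. B\'erard and Gou\'er\'e \cite{BG} proved the first-order formula for a branching random walk with selection, and Mueller, Mytnik and Quastel \cite{MMQ} proved it for the noisy KPP equation. Maillard \cite{Mai} established the refined centering for branching Brownian motion with selection, on the time scale $\log^3n$.

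Beyond light tails, Mallein \cite{Mal} found the first-order correction when the critically tilted step is attracted, without centering, to a stable law. Ding and Shi \cite{DiS} extended this to branching L\'evy processes. B\'erard and Maillard \cite{BM} treated regularly varying jumps, and semiexponential jumps are considered in \cite{Fr}. When the minimum of $V$ is at the edge of its domain and $V'<0$ there, the extremes of the walk {\em without} selection are studied in \cite{BHM,CH}.

Each of these results is asymptotic and concerns one regular class of tails. Theorem~\ref{thm-main} differs in three ways. It assumes nothing beyond a finite mean. It holds for each $n$, uniformly in $J$. And it determines the population size needed for a given speed up to a logarithmic factor, whereas a first-order formula such as those of \cite{BG,Mal,DiS} determines it only up to a factor $n^{o(1)}$. The finite limit in Theorem~\ref{thm-rates}(ii) and the formula in Theorem~\ref{thm-rates}(iii) are the counterparts of \cite{BG,Mal,DiS}. We include them because they follow quickly from the general theorem.

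Several of our tools are borrowed. Relating the speed to the survival probability of a branching walk killed at a moving line is an idea of Derrida and Simon \cite{DS}, made rigorous in \cite{BG} with the help of \cite{GHS}. The product martingale goes back to McKean \cite{McK}, and freezing particles at a line goes back to Neveu \cite{Nev}. Waves with a moving right boundary were introduced for this model in \cite{BS}, and constructed there for exponential jumps. The solutions of our linear equation are scale functions of a one-sided L\'evy process; Bertoin \cite{Ber} showed that their first zeros govern confinement to an interval.

The proof has two main steps. The first is to measure the position of the system by the expected maximum of the particle locations, after each location is perturbed by an independent sample from the traveling wave. The drift of this quantity can be bounded on both sides in every configuration. The second step is a Riccati-type inequality for the linearized wave. It holds for every $J$, replaces the limit theorems for the tilted walk used in earlier work, and produces the exponent $3$.

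\subsection{Outline of the rest of the paper}

Sections~\ref{sec-notation} and \ref{sec-process} fix the notation and the process. Section~\ref{sec-wave} introduces the wave, the function $R$ and their linearization. The bounds on $v_n$ are stated in Section~\ref{sec-speeds}, and the rates of convergence in Section~\ref{sec-rates}. Section~\ref{sec-discussion} works out exponential jumps and says what we do not prove. The theorems are proved in Sections~\ref{sec-proof-drift}--\ref{sec-proof-rates}.

\section{Basic notation}
\label{sec-notation}

We write $\bar J=1-J$, and $\bI\{\cdot\}$ for an indicator. The convolution of functions on $[0,\infty)$ is $(f*g)(x)=\int_0^xf(x-y)g(y)dy$, and $1$ also stands for the constant function. Where a function of the space variable has a corner, a prime means the right derivative.

The letters $c$ and $C$ denote positive finite constants that {\em depend only on $\lambda$}; their values may change between occurrences. Constants implied by $O(\cdot)$ and $\asymp$ may also depend on $J$. The symbol $\sim$ means that the ratio tends to $1$.

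\section{System process and the critical speed}
\label{sec-process}

Let $n\ge2$. The state is the vector $X=(X_1,\ldots,X_n)$ of locations, and $X(0)=0$. Each $X_i$ increases by an independent copy of $Z$ at rate $\lambda$. For each ordered pair $i\ne j$, $X_i$ is replaced by $\max\{X_i,X_j\}$ at rate $\gamma$. Here $\gamma=1/(n-1)$, or $\gamma=1/n$ if a particle may sample itself; our proofs cover both conventions. We do not normalize $\E Z$.

Up to translation, the process regenerates when all particles meet \cite[Section 3]{BS}. Therefore $\max_iX_i(t)/t$ converges, almost surely and in mean, to a finite constant $v_n$.

Integration by parts gives
$$
V(\zeta)=\frac1\zeta+\lambda\int_0^\infty e^{\zeta z}\bar J(z)dz .
$$
If $Z$ has no exponential moment, then $v_{**}=\infty$. Otherwise $V$ is strictly convex where it is finite, and it has a unique minimizer $\zeta_{**}$, possibly at the edge of its domain. Derivatives of $V$ at $\zeta_{**}$ are taken from the left. From \cite[Theorem 9]{BS} we use only the inequality
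\begin{equation}\label{eq-BS}
v_n\le v_{**},
\end{equation}
which comes from dominating the system by $n$ independent branching random walks.

\section{The traveling wave behind a moving boundary}
\label{sec-wave}

\subsection{The wave and its loss rate}

Consider the branching random walk (BRW) in which each particle splits in two at rate $1$ and makes jumps distributed as $Z$ at rate $\lambda$. Fix $v>0$, start with one particle at $x>0$, and kill any particle that the line $t\mapsto vt$ reaches. Let $u(x)=u_v(x)$ be the probability of survival. Put $u=0$ on $(-\infty,0]$, and $q=1-u$.

\begin{lem}\label{lem-u}
The function $u$ is continuous and non-decreasing in $x$, and non-increasing in $v$. It satisfies $u<1$ and
\begin{equation}\label{eq-u}
vu'(x)=u(x)q(x)+\lambda\E[u(x+Z)-u(x)],\qquad x\ge0,
\end{equation}
\begin{equation}\label{eq-submult}
q(x+y)\le q(x)q(y),\qquad x,y\ge0 .
\end{equation}
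If $u\not\equiv0$, then $u$ is the CDF of a positive random variable $\xi$ with finite mean.
\end{lem}

{\em Proof.} Monotonicity is clear. Conditioning on the first event, we get for $x\ge0$
$$
q(x)=e^{-(1+\lambda)x/v}\Big[1+\frac1v\int_0^xe^{(1+\lambda)y/v}\big(q(y)^2+\lambda\E q(y+Z)\big)dy\Big].
$$
This gives continuity, $q>0$ and \eqn{eq-u}.

Now start from $x+y$, and freeze particles when their distance to the line falls to $x$. This distance has no downward jumps. Extinction requires that eventually no unfrozen particle remains, which has probability $q(y)$. On that event at least one particle was frozen, and its progeny must die out as well. This proves \eqn{eq-submult}.

Finally, \eqn{eq-u} gives $vu'\ge uq$. So $q$ decays exponentially if $u\not\equiv0$. $\Box$

\medskip
We define the {\em loss rate}
\begin{equation}\label{eq-R}
R(v)=\frac\lambda v\int_0^\infty u_v(z)\bar J(z)dz=\frac\lambda v\,\E\int_0^Zu_v(z)dz .
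\end{equation}
If $u\not\equiv0$, equation \eqn{eq-u} says that $\phi_x=q(-x)$ is a traveling wave shape for the system with a right boundary moving at speed $v$, in the sense of \cite[Section 6]{BS}. The variable $\xi$ is the distance from a typical particle to the boundary, and $vR(v)=\lambda\E(Z-\xi)^+$ with $Z$ and $\xi$ independent. This is the interpretation given in the introduction. Integrating \eqn{eq-u} also gives $vR(v)=\lambda\E Z+\int\phi_x(1-\phi_x)dx-v$.

\subsection{Linearization}

Let $U=U_v$ be the continuous function on $\R$ determined by
\begin{equation}\label{eq-U}
U(x)=1,\quad x\le0;\qquad -vU'(x)=U(x)+\lambda\E[U(x-Z)-U(x)],\quad x\ge0 .
\end{equation}
An explicit series for it is given in Section~\ref{sec-linear-basic}. Let $L=L(v)\in(0,\infty]$ be the first zero of $U$. When $L<\infty$, put
$$
h(x)=U(L-x),\quad x\ge0,\qquad\qquad \rho(v)=\frac\lambda v\int_0^\infty h(z)\bar J(z)dz .
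$$

\begin{thm}\label{thm-linear}
On $(0,v_{**})$ the function $L(v)$ is finite and strictly increasing, $\rho(v)$ is positive and continuously differentiable, and the following hold.

(i) $c\,h(x)\le u(x)\le h(x)$ for all $x\ge0$. Consequently $c\rho(v)\le R(v)\le\rho(v)$.

(ii) $-v\rho'(v)\le C\rho(v)\log^3(2+1/\rho(v))$.

(iii) If $v_{**}<\infty$, then $L(v)\to\infty$ and $\rho(v)\to0$ as $v\uparrow v_{**}$.
\end{thm}

Theorem~\ref{thm-linear} is proved in Section~\ref{sec-proof-linear}. It shows in particular that the wave exists for every $J$ and every $v<v_{**}$. Since $vR(v)$ is positive and non-increasing on $(0,v_{**})$, the function $R$ is strictly decreasing there, and $R(0+)=\infty$. We write
$$
w(t)=\sup\{v<v_{**}:\ R(v)\ge1/t\},\qquad t>0 .
$$

\section{Bounds on steady-state speeds}
\label{sec-speeds}

\begin{thm}\label{thm-drift}
Let $v>0$ be such that $R(v)>0$. Then
$$
v_n\le v\,(1+nR(v)).
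$$
If in addition $nR(v)\ge2$, then $v_n\ge v\,(1+R(v)-2/n)$.
\end{thm}

Theorem~\ref{thm-drift} is proved in Section~\ref{sec-proof-drift}. Together with Theorem~\ref{thm-linear} it leads to our main result.

\begin{thm}\label{thm-main}
(i) There is a constant $C$, depending only on $\lambda$, such that for every $J$ with finite mean and every $n\ge2$ we have $v_n<v_{**}$ and
\begin{equation}\label{eq-main}
\frac{1}{C\log^3n}\;\le\;nR(v_n)\;\le\;2 .
\end{equation}
Consequently
\begin{equation}\label{eq-sandwich}
w(n/2)\;\le\;v_n\;\le\;w(Cn\log^3n).
\end{equation}

(ii) If $\bar J(x)\ge x^{-\beta}$ for some $\beta$ and all large $x$, then $\limsup_nnR(v_n)>0$.
\end{thm}

Theorem~\ref{thm-main} is proved in Section~\ref{sec-proof-main}. Since $w(t)\uparrow v_{**}$, it contains the convergence $v_n\to v_{**}$. Theorem~\ref{thm-drift} and \eqn{eq-BS} also give $v_n\le2w(n)$, which is useful when $v_{**}=\infty$.

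\section{Rates of convergence}
\label{sec-rates}

In this section $v_{**}<\infty$. Put $D=-V'(\zeta_{**})\ge0$. For $p\in(1,2]$ let
$$
e_p(x)=\sum_{k\ge1}(-1)^{k-1}\frac{x^{pk-1}}{\Gamma(pk)},
$$
and let $x_p$ be the first positive zero of $e_p$. Thus $e_2=\sin$ and $x_2=\pi$. We check in the proof that the zero exists. It is the constant that appears for one-sided stable processes in an interval, cf.\ \cite{Ber}.

\begin{thm}\label{thm-rates}
(i) For every $J$ with $v_{**}<\infty$ there is a set $S\subset[0,\infty)$, whose intersection with $[0,T]$ has Lebesgue measure $O(\log^3T)$, such that
$$
v_{**}-v_n\sim v_{**}-w(n)\qquad\mbox{as } n\to\infty,\ \log n\notin S .
$$

(ii) If $D=0$ and $V''(\zeta_{**})<\infty$, then $(v_{**}-v_n)\log^2n\to\pi^2\zeta_{**}^2V''(\zeta_{**})/2$. In every other case $(v_{**}-v_n)\log^2n\to\infty$.

(iii) If $V(\zeta_{**}-y)-v_{**}$ is regularly varying with index $p\in(1,2]$ as $y\downarrow0$, then
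$$
v_{**}-v_n\sim V\Big(\zeta_{**}-\frac{\zeta_{**}x_p}{\log n}\Big)-v_{**}.
$$

(iv) Let $\bar J(x)\sim bx^{-\beta}e^{-\alpha x}$ with $\alpha,b>0$ and $\beta>2$. Suppose $\lambda<\lambda_c$, where $1/\lambda_c=\alpha^2\int_0^\infty ze^{\alpha z}\bar J(z)dz$. Then $\zeta_{**}=\alpha$, $D=(1-\lambda/\lambda_c)/\alpha^2$, and
$$
v_{**}-v_n=\frac{\alpha D}{\log n}\Big[(\beta-2)\log\log n+2\log\log\log n+\log\frac{D(\beta-2)^2}{\lambda b\,\alpha^{\beta-2}}+o(1)\Big].
$$
\end{thm}

Theorem~\ref{thm-rates} is proved in Section~\ref{sec-proof-rates}. A single distribution can exhibit all three kinds of behavior. Take $\bar J$ as in (iv), with $2<\beta<3$. For $\lambda>\lambda_c$ the gap has order $\log^{-2}n$. For $\lambda=\lambda_c$, part (iii) applies with $p=\beta-1$, and the order is $\log^{1-\beta}n$. For $\lambda<\lambda_c$ the order is $\log\log n/\log n$.

\section{Exponential jumps and discussion}
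\label{sec-discussion}

Let $\bar J(x)=e^{-x}$, so that $v_{**}=(1+\sqrt\lambda)^2$. Equation \eqn{eq-U} becomes $vU''+(1+v-\lambda)U'+U=0$, with $U(0)=1$ and $U'(0)=-1/v$. For $v$ slightly below $v_{**}$,
$$
U(x)=e^{-\sigma x}\Big[\cos\tau x+\frac{\sigma-1/v}{\tau}\sin\tau x\Big],\qquad \sigma=\frac{1+v-\lambda}{2v},\quad \tau^2=\frac1v-\sigma^2 .
$$
As $v\uparrow v_{**}$ we have $L=\pi/\tau+O(1)$ and $\rho=|U'(L)|\asymp e^{-\sigma L}$. Hence $\log(1/R(v))=\sqrt{A/(v_{**}-v)}+O(1)$, where $A=\pi^2v_{**}/\sqrt\lambda$. For large $n$, Theorem~\ref{thm-main} then reads
$$
\frac{A}{(\log n+3\log\log n+C)^2}\;\le\;v_{**}-v_n\;\le\;\frac{A}{(\log n-C)^2}.
$$

The left side is the prediction of \cite{BDMM}. So we expect that the factor $\log^3n$ in \eqn{eq-main} cannot be reduced, but we do not prove this here. The other side of \eqn{eq-main} has the optimal order, by Theorem~\ref{thm-main}(ii). We also do not determine, for a general $J$, where $nR(v_n)$ lies between its two bounds.

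\section{Proof of Theorem~\ref{thm-drift}}
\label{sec-proof-drift}

\subsection{The drift of a perturbed maximum}

Let $\xi_1,\ldots,\xi_n$ be independent with CDF $u$. For a fixed configuration $X$ define
$$
\Psi(X)=\E\max_i(X_i-\xi_i),\qquad \Phi(y)=\pr\{\max_i(X_i-\xi_i)\le y\}=\prod_iq(X_i-y).
$$
We have $|\Psi(X)-\max_iX_i|\le\E\xi<\infty$, and $\Psi$ never decreases along the process. Hence, with $\cg$ denoting the generator,
$$
v_n=\lim_{t\to\infty}\frac1t\int_0^t\E\,\cg\Psi(X(s))\,ds .
$$
It suffices to bound $\cg\Psi$ in an arbitrary configuration.

Label the particles so that $X_1\ge\cdots\ge X_n$, and abbreviate $u_i=u(X_i-y)$, $q_i=1-u_i$. A transition increases $\Psi$ by the integral over $y$ of the decrease of $\Phi(y)$. Therefore
$$
\cg\Psi=\int_\R\Phi(y)\Big[\sum_i\frac{\lambda\E[u(X_i+Z-y)-u_i]}{q_i}+\Sigma(y)\Big]dy,\qquad
\Sigma(y)=\gamma\sum_{j<i}\frac{u_j-u_i}{q_i}.
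$$
For $y<X_i$, equation \eqn{eq-u} turns the $i$-th term of the first sum into $vu'(X_i-y)/q_i-u_i$. For $y>X_i$, that term is $\lambda\E u(X_i+Z-y)$. Since $\Phi\sum_iu'(X_i-y)/q_i=\Phi'$ almost everywhere, and $\Phi'$ integrates to $1$,
\begin{equation}\label{eq-drift}
\cg\Psi=v+\sum_i\int_{X_i}^\infty\Phi(y)\,\lambda\E u(X_i+Z-y)\,dy+\int_\R\Phi(y)\Big[\Sigma(y)-\sum_iu_i\Big]dy .
\end{equation}
By \eqn{eq-R} and the monotonicity of $\Phi$, the $i$-th integral in the middle term lies between $vR(v)\Phi(X_i)$ and $vR(v)$.

We have $(u_j-u_i)/q_i\le u_j$ and $\gamma(n-1)\le1$, so $\Sigma\le\sum_iu_i$. Thus $\cg\Psi\le v+nvR(v)$, which is the first claim.

In the other direction,
$$
\Sigma\ge\frac1n\sum_{j<i}(u_j-u_i)=\sum_iu_i-\sum_i\frac{2i-1}{n}u_i .
$$
Applying \eqn{eq-submult} to the first $i$ factors of $\Phi$ gives $\Phi(X_i-x)\le\Phi(X_i)q(x)^i$ for $x\ge0$. Since $uq\le vu'$,
\begin{equation}\label{eq-loss}
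\int_\R\Phi(y)u_i\,dy\le\Phi(X_i)\int_0^\infty q^iu\,dx\le v\Phi(X_i)\int_0^\infty q^{i-1}u'\,dx=\frac vi\,\Phi(X_i).
\end{equation}
This also shows that all terms in \eqn{eq-drift} are finite. We obtain
$$
\cg\Psi\ge v+v\Big(R(v)-\frac2n\Big)\sum_i\Phi(X_i).
$$
As $\Phi(X_1)=1$, the second claim follows. $\Box$

\subsection{Removal of the left-most particle}
\label{sec-selection}

Suppose that, instead of synchronizing, each particle splits at rate $1$ and the left-most particle is then removed. Formula \eqn{eq-drift} holds with $\Sigma=\sum_j(u_j-u_n)/q_n$, which lies between $\sum_ju_j-nu_n$ and $\sum_ju_j$. By \eqn{eq-loss},
$$
n\int_\R\Phi u_n\,dy\le v\Phi(X_n)\le\frac vn\sum_i\Phi(X_i).
$$
So Theorem~\ref{thm-drift} holds for this system, even with $1$ in place of $2$. The system is again regenerative and dominated by $n$ independent BRWs. Below, the particle system enters only through Theorem~\ref{thm-drift} and \eqn{eq-BS}. Hence Theorems~\ref{thm-main} and \ref{thm-rates} hold for it too.

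\section{The linearized wave. Proof of Theorem~\ref{thm-linear}}
\label{sec-proof-linear}

\subsection{Basic identities}
\label{sec-linear-basic}

Put $W=-vU'$, so that $W=0$ on $(-\infty,0)$. On $[0,\infty)$, equation \eqn{eq-U} is equivalent to
\begin{equation}\label{eq-W1}
U=1-\frac1v\,1*W,\qquad W=U+\frac\lambda v\,W*\bar J .
\end{equation}
This Volterra system has the unique solution $W=\sum_{k\ge0}v^{-k}\,1*(\lambda\bar J-1)^{*k}$. From the series we see that $U$ is continuously differentiable in $(v,x)\in(0,\infty)^2$, with
\begin{equation}\label{eq-dv}
\partial_vU=v^{-2}\,W*W .
\end{equation}
By \eqn{eq-U}, $W$ is locally Lipschitz on $[0,\infty)$, and
\begin{equation}\label{eq-W2}
W(0)=1,\qquad vW'(x)=(\lambda-1)W(x)-\lambda\E W(x-Z),\quad x\ge0 .
\end{equation}

The kernel in the second equation of \eqn{eq-W1} is non-negative. Iterating that equation gives $W\ge U$ on $[0,L)$, and hence $U(x)\le e^{-x/v}$ there. If $L<\infty$, then
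\begin{equation}\label{eq-r}
r\doteq W(L)=\frac\lambda v(W*\bar J)(L)=\lambda\E h(Z)>0,\qquad r\ge\lambda\bar J(L).
\end{equation}

Up to the first zero of $W$ we set $m=-W'/W$. By \eqn{eq-W2},
\begin{equation}\label{eq-m}
vm(x)=1-\lambda+\lambda\E\Big[\exp\Big(\int_{x-Z}^xm(y)dy\Big)\bI\{Z\le x\}\Big].
\end{equation}

Replacing $Z$ by $Z/v$ and $x$ by $x/v$ reduces everything to $v=1$, and leaves $r$, $\rho$ and $R$ unchanged. Since $c$ and $C$ do not depend on $J$, {\em we take $v=1$ in Sections~\ref{sec-riccati}--\ref{sec-compare}}.

The series then gives $|W(x)-1|\le e^{(1+\lambda)x}-1$. So, with $x_0=1/(4+4\lambda)$,
\begin{equation}\label{eq-x0}
1/2\le W\le3/2,\qquad U>0,\qquad |m|\le C\qquad\mbox{on }[0,x_0].
\end{equation}

\subsection{A Riccati inequality}
\label{sec-riccati}

\begin{lem}\label{lem-riccati}
Suppose $W>0$ on $[0,2a)$, where $2a\ge x_0$, and put $\theta=m(a)$. Then $m$ is non-decreasing on $[0,2a)$, $m\ge1-\lambda$, and $|\theta|\le C$. For $0<x<2a$,
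\begin{equation}\label{eq-m-bounds}
\theta-\frac6x\le m(x)\le\theta+\frac1{2a-x},
\end{equation}
\begin{equation}\label{eq-W-upper}
W(x)\le C(1+x)e^{-\theta x}.
\end{equation}
\end{lem}

{\em Proof. Step 1: monotonicity.} Iterate the right side of \eqn{eq-m}, starting from the constant $1-\lambda$. The iterates increase, stay below $m$, and are non-decreasing functions of $x$. Their limit $\hat m$ solves \eqn{eq-m}. Then $\exp(-\int_0^x\hat m)$ solves \eqn{eq-W2}, so $\hat m=m$ by uniqueness. It follows that, for each $s\ge0$, the ratio $W(x-s)/W(x)$ is non-decreasing in $x\in[0,2a)$.

{\em Step 2: the inequality.} We claim that
\begin{equation}\label{eq-riccati}
m'(t)\ge\big(m(t)-m(t/2)\big)^2\qquad\mbox{for almost every }t\in(0,2a).
\end{equation}
Fix $x\ge0$. The function $y\mapsto W(x+y)\bI\{y\ge0\}$ solves the differential equation in \eqn{eq-W2} with initial value $W(x)$ and forcing term $-\lambda\E[W(x+y-Z)\bI\{Z>y\}]$. By variation of constants,
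$$
W(x+y)=W(x)W(y)-\lambda\E\int_0^ZW(y-s)\,W(x-(Z-s))\,ds .
$$
For $x+y<2a$ put $F(x,y)=W(x+y)/(W(x)W(y))$. By the last display and Step 1, $1-F(x,y)$ is a positive mixture of products of a non-decreasing function of $x$ and a non-decreasing function of $y$. Hence $F(x,y)-F(x',y)$ is non-decreasing in $y$ whenever $x'>x$. The same is then true of
$$
-\partial_xF(x,y)=F(x,y)\big(m(x+y)-m(x)\big).
$$
Suppose $m$ is differentiable at $t=x+y$. Taking the right derivative in $y$ gives
$$
m'(t)\ge\big(m(t)-m(x)\big)\big(m(t)-m(y)\big).
$$
The choice $x=y=t/2$ yields \eqn{eq-riccati}.

{\em Step 3: bounds on $m$.} Fix $y\in(0,a]$ and put $f=m-m(y)$. By \eqn{eq-riccati}, $f'\ge f^2$ almost everywhere on $[y,2y)$. If $f(x)>0$, then $-1/f$ is negative and non-decreasing on $[x,2y)$, with derivative at least $1$ almost everywhere. Therefore
$$
m(x)-m(y)\le\frac1{2y-x},\qquad y\le x<2y .
$$
With $y=a$ this gives the upper bound in \eqn{eq-m-bounds}. It also gives $m(3y/2)-m(y)\le2/y$. Summing along $y,\ 3y/2,\ 9y/4,\ldots$ until $a$ is passed, we get $\theta-m(y)\le6/y$. This is the lower bound in \eqn{eq-m-bounds}. Taking $y=x_0/2$ shows that $|\theta|\le C$.

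{\em Step 4: the bound on $W$.} Put
$$
A(x)=xm(x)+\log W(x),\qquad g(x)=2\log W(x/2)-\log W(x).
$$
Then $dA=x\,dm$ and $g'(x)=m(x)-m(x/2)$. By \eqn{eq-riccati}, $xm'\ge x(g')^2\ge2g'-1/x$. Integrating and using \eqn{eq-x0}, we get
$$
A(x)\ge2g(x)-\log x-C,\qquad x_0\le x\le a .
$$
On the other hand, by Step 3,
$$
g(x)-A(x)=2\int_{x/2}^xm(y)dy-xm(x)\ge-x\big(\theta-m(x/2)\big)\ge-12 .
$$
These two bounds give $A(x)\le\log x+C$. Since $\theta x+\log W(x)\le A(x)+6$, we obtain \eqn{eq-W-upper} on $[x_0,a]$. On $[0,x_0]$ it follows from \eqn{eq-x0}. It extends to $[a,2a)$ because $e^{\theta x}W(x)$ is non-increasing there. $\Box$

\medskip
We can now see that {\em $L<\infty$ whenever $v<v_{**}$}. Suppose $L=\infty$. Then $W$ is positive and integrable on $[0,\infty)$, so by Lemma~\ref{lem-riccati} the function $m$ increases to a limit $\theta\in(0,\infty)$. Fatou's lemma in \eqn{eq-m} gives $v\theta\ge\theta V(\theta)$. Thus $v\ge v_{**}$.

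\subsection{Behavior near the first zero}

In this subsection and the next we assume only that $L<\infty$. Let $2a$ be the smaller of $L+1$ and the first zero of $W$. By \eqn{eq-r}, $d\doteq2a-L>0$. Put $\theta=m(a)$ and $L_1=L+d/2$.

\begin{lem}\label{lem-gap}
We have $d\ge c$. For $0\le x\le t\le L_1$,
\begin{equation}\label{eq-harnack}
|m(t)|\le C,\qquad W(t)\le Ce^{-t},\qquad W(x)W(t-x)\le C(1+x)^2W(t).
\end{equation}
Moreover,
\begin{equation}\label{eq-r-bounds}
\frac c{1+L}\le re^{\theta L}\le C(1+L),\qquad\quad cr\le\rho\le Lr+\lambda\E(Z-L)^+ .
\end{equation}
\end{lem}

{\em Proof.} To bound $d$ we may assume $d<1/16$, so that $W(2a)=0$. Put $k(y)=W(2a-y)$ for $y\ge0$; thus $k(d)=r$. The bounds on $m$ in Lemma~\ref{lem-riccati} give
\begin{equation}\label{eq-k}
k(y)\le Cr\quad(y\le d),\qquad\quad k(y')\le C\,\frac{y'}{y}\,k(y)\quad(0<y\le y'\le y+1).
\end{equation}
From \eqn{eq-r}, and from integrating \eqn{eq-W2} over $[L,2a]$, we have
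\begin{equation}\label{eq-two-r}
r=\lambda\E\int_d^{d+Z}k,\qquad\quad r\le\int_0^dk+\lambda\E\int_Z^{Z+d}k .
\end{equation}
Let $\delta=\sqrt d$, so that $\delta\ge4d$. By \eqn{eq-k}, $k\le Cr\delta/d$ on $[0,2\delta]$. So $\int_z^{z+d}k\le C\delta r$ for $0\le z\le\delta$. For $z>\delta$, \eqn{eq-k} gives
$$
\int_z^{z+d}k\le C\,\frac d\delta\int_{z-\delta/2}^zk\le C\delta\int_d^{d+z}k .
$$
Substituting both bounds in \eqn{eq-two-r} yields $r\le C\delta r$. Hence $d\ge c$.

Now \eqn{eq-m-bounds} gives $|m|\le C$ on $[0,L_1]$. For $t\le L_1$ put $t'=\min\{t,L-x_0\}$. Then
$$
W(t)\le C\int_{t'}^{t'+x_0}W\le CU(t')\le Ce^{-t}.
$$
Integrating the upper bound in \eqn{eq-m-bounds},
$$
W(t-x)\le W(t)\,e^{\theta x}\,\frac{2a-t+x}{2a-t}\le C(1+x)e^{\theta x}W(t).
$$
Multiplying by \eqn{eq-W-upper} completes \eqn{eq-harnack}. The case $x=t=L$ gives the lower bound on $re^{\theta L}$, and \eqn{eq-W-upper} gives the upper bound.

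We have $\rho=\lambda\E\int_0^Zh$ and $\int_0^zh\le Lh(z)+(z-L)^+$, which gives the upper bound on $\rho$. For the lower bound, note that $h'(z)=W(L-z)$, so $h'(z')\le Ch'(z)$ whenever $0\le z\le z'\le z+1$. In particular $h(z)\le Crz$ for $z\le1$. Hence we can choose $\delta_0\in(0,1)$, depending only on $\lambda$, with $\lambda h(\delta_0)\le r/2$. For $z>\delta_0$ the same property of $h'$ gives $h(z)\le Ch(z-\delta_0/2)\le C\int_0^zh$. Therefore $r=\lambda\E h(Z)\le r/2+C\rho$. $\Box$

\subsection{Proof of Theorem~\ref{thm-linear}(i)}
\label{sec-compare}

{\em Lower bound.} We build a subsolution of \eqn{eq-u}. Let $P=W*(W^2)$, extended by $0$ to the negative half-line. By \eqn{eq-W2},
$$
P'=W^2+W'*(W^2)=W^2+(\lambda-1)P-\lambda\E P(\cdot-Z).
$$
By \eqn{eq-harnack}, on $[0,L_1]$ we have
$$
0\le P(t)\le CW(t)\int_0^t(1+x)^2W(x)dx\le CW(t),\qquad |P'|\le CW .
$$
Also $U(L_1)=-\int_L^{L_1}W\le-cW(L_1)$.

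Put $\tilde U=U+4\epsilon P$. For a small $\epsilon\in(0,1)$, depending only on $\lambda$, we get $-\tilde U'\ge W/2$ and $\tilde U\le2W$ on $[0,L_1]$, and $\tilde U(L_1)<0\le\tilde U(L)$. Let $\tilde L\in[L,L_1)$ be the zero of $\tilde U$, and set $f(x)=\epsilon\tilde U(\tilde L-x)$ for $x\ge0$. Then $f(0)=0$ and $0\le f\le\epsilon$. For $0<x<\tilde L$,
$$
f'(x)=f(x)+\lambda\E[f(x+Z)-f(x)]-4\epsilon^2W(\tilde L-x)^2 .
$$
Hence $f'\le f(1-f)+\lambda\E[f(\cdot+Z)-f]$ there. This inequality also holds for $x>\tilde L$, where $f=\epsilon$.

Consider the product of $1-f(Y)$ over the living particles of the killed BRW, where $Y$ is a particle's distance to the line. By the inequality just shown, it is a bounded supermartingale. It equals $1$ after extinction. So $q\le1-f$, that is, $u\ge f$. Finally, since $|m|\le C$ on $[0,L_1]$,
$$
f(x)\ge\frac\epsilon2\int_{\tilde L-x}^{\tilde L}W\ge c\int_{L-x}^LW=c\,h(x).
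$$

{\em Upper bound.} Since $h'(0)=r>0$, the number $\kappa=\sup_{x>0}u(x)/h(x)$ is finite. Suppose $\kappa>1$, and let $g=\kappa h-u\ge0$. On $[L,\infty)$ we have $g\ge\kappa-1$. On $[0,L)$,
$$
g'=(1-\lambda)g+\lambda\E g(\cdot+Z)+u^2 .
$$
As $u>0$ on $(0,\infty)$, it follows that $g>0$ on $(0,\infty)$. Then $g'(0)=\lambda\E g(Z)>0$. So $\inf_{x>0}g(x)/h(x)>0$, which contradicts the definition of $\kappa$. $\Box$

\subsection{Proof of Theorem~\ref{thm-linear}(ii)--(iii)}

We return to a general $v$. By \eqn{eq-r} the first zero of $U$ is simple. By the implicit function theorem and \eqn{eq-dv}, the set $\{v:L(v)<\infty\}$ is open, and on it $L$ is continuously differentiable, with
$$
L'(v)=\frac{(W*W)(L)}{vr}>0 .
$$
Integrating \eqn{eq-U} gives $v\rho=\lambda\E Z+\int_0^LU-v$, so $\rho$ is continuously differentiable too.

Now differentiate $v\rho=\lambda\int_0^\infty\bar J(z)U(L-z)dz$ in $v$. Since $\partial_vU\ge0$ on $[0,L]$, relations \eqn{eq-r} and \eqn{eq-harnack} give
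$$
-(v\rho)'\le L'(v)\,\frac\lambda v(W*\bar J)(L)=\frac{(W*W)(L)}v\le Cr\Big(1+\frac Lv\Big)^3 .
$$
Put $\ell=\log(2+1/\rho)$. If $L/v\le2\ell$, the right side is at most $C\rho\ell^3$, because $r\le C\rho$. If $L/v>2\ell$, it is at most $Ce^{-L/(2v)}\le C\rho$, because $r\le Ce^{-L/v}$. As $-v\rho'=\rho-(v\rho)'$, this proves (ii).

Let $v_{**}<\infty$, and suppose $L(v)$ stays bounded as $v\uparrow v_{**}$. Then $L(v_{**})<\infty$, and hence $L(v)<\infty$ for some $v>v_{**}$. For this $v$, Section~\ref{sec-compare} gives $R(v)>0$. Theorem~\ref{thm-drift} then gives $v_n\ge v$ for large $n$, contradicting \eqn{eq-BS}. So $L(v)\to\infty$. Then $\rho(v)\to0$ by \eqn{eq-r-bounds} and $r\le Ce^{-L/v}$. $\Box$

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof-main}

(i) Take any $v\le v_n$ with $0<v<v_{**}$. Put $\rho_0=\rho(v)$ and $\ell=\log(2+1/\rho_0)$. Let $\delta=1/(C\ell^3)$, with the constant of Theorem~\ref{thm-linear}(ii), and let $v'=e^{-\delta}v$.

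Wherever $\rho\ge\rho_0$, Theorem~\ref{thm-linear}(ii) gives $-d\log\rho/d\log v\le1/\delta$. Therefore $\rho(v')\le e\rho_0$. By Theorem~\ref{thm-drift} and $R\le\rho$,
$$
e^\delta v'=v\le v_n\le v'(1+en\rho_0).
$$
Thus $n\rho_0\ell^3\ge c$. If $\rho_0\le1$, then $\ell^3\le C\rho_0^{-1/2}$, and so $\rho_0\ge c/n^2$. In all cases, then, $\ell\le C\log n$. We conclude that
$$
R(v)\ge c\rho(v)\ge\frac1{Cn\log^3n}.
$$
If $v_n$ were equal to $v_{**}$, this would contradict Theorem~\ref{thm-linear}(iii). So $v_n<v_{**}$, and $v=v_n$ gives the lower bound in \eqn{eq-main}.

If $nR(v_n)>2$, then Theorem~\ref{thm-drift} with $v=v_n$ would give $v_n>v_n$. This proves the upper bound. Since $R$ is strictly decreasing, \eqn{eq-sandwich} follows.

(ii) Here $v_{**}=\infty$, and $R(v)\to0$ as $v\to\infty$ by (i). By \eqn{eq-harnack} we have $L\le v\log(C/r)$, where $C$ may be taken so large that the logarithm is at least $1$. By \eqn{eq-r}, $r\ge\lambda(v\log(C/r))^{-\beta}$ for large $v$. So $R(v)\ge cr\ge v^{-\beta-1}$ for large $v$. This forces
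$$
\limsup_{v\to\infty}\frac{R(v)}{R(v/2)}\ge2^{-\beta-1}.
$$
Take $n=\lceil1/R(v/2)\rceil-1$. Theorem~\ref{thm-drift} at speed $v/2$ gives $v_n<v$. Hence $nR(v_n)\ge R(v)/R(v/2)-R(v)$, and the claim follows. $\Box$

\section{Proof of Theorem~\ref{thm-rates}}
\label{sec-proof-rates}

Throughout this section $\zeta=\zeta_{**}$ and $\Delta=v_{**}-v$.

\subsection{The width of the wave}

We first show that
\begin{equation}\label{eq-width}
\log(1/R(v))\sim\zeta L(v)\qquad\mbox{as }v\uparrow v_{**}.
\end{equation}
Take $a$ and $\theta=m(a)$ from Lemma~\ref{lem-gap}, expressed in the original units. Then $a\to\infty$, $\theta$ is bounded, and $\log r=-\theta L+O(\log L)$. Since $r\le Ce^{-L/v}$, every limit point $\theta_0$ of $\theta$ is positive. By \eqn{eq-m} at $x=a$, the lower bound in \eqn{eq-m-bounds} and Fatou's lemma, $v_{**}\theta_0\ge\theta_0V(\theta_0)$. So $\theta_0=\zeta$. Finally, $\E(Z-L)^+=O(e^{-\zeta L})$, and \eqn{eq-width} follows from \eqn{eq-r-bounds} and Theorem~\ref{thm-linear}(i).

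Combining \eqn{eq-width} with Theorem~\ref{thm-main},
\begin{equation}\label{eq-Ln}
\zeta L(v_n)\sim\log n .
\end{equation}

\subsection{A general lower bound. Proof of (i) and of the divergence in (ii)}

Let $\eta$ be a random variable whose density $k(z)$ equals $e^{\zeta z}/v_{**}$ for $z<0$, and $\lambda e^{\zeta z}\bar J(z)/v_{**}$ for $z>0$. Then $\E\eta=-D/v_{**}$ and $\E\eta^2=V''(\zeta)/v_{**}$.

On $[0,L]$ we have $vU(x)=\int_x^LW$. So \eqn{eq-W1} says that $Q(x)=e^{\zeta x}W(x)$ satisfies
$$
\int_0^LQ(y)k(x-y)dy=\frac v{v_{**}}Q(x),\qquad 0\le x\le L .
$$
Start a random walk with steps distributed as $\eta$ from the density proportional to $Q$ on $[0,L]$. By the last display, its exit time from $[0,L]$ is geometric with mean $v_{**}/\Delta$.

Let $F$ be the convex $C^1$ function that equals $(2L-x)^2/2$ on $[-L,2L]$ and is affine on each side of this interval. For $x\in[0,L]$,
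$$
\E F(x+\eta)-F(x)\ge\frac{LD}{v_{**}}+\frac12\E\big[\eta^2\bI\{|\eta|\le L\}\big].
$$
We have $0\le F\le2L^2$ on $[0,\infty)$, and an undershoot below $0$ is exponential with parameter $\zeta$. So the mean of $F$ at the stopped walk is $O(L^2)$ at all times. Optional stopping gives
\begin{equation}\label{eq-gap-lower}
LD+\E\big[\eta^2\bI\{|\eta|\le L\}\big]=O(\Delta L^2).
\end{equation}
If $D>0$ or $V''(\zeta)=\infty$, then $\Delta L^2\to\infty$. By \eqn{eq-Ln}, this is the divergence claimed in (ii).

To prove (i), let $g(t)=-\log(v_{**}-w(e^t))$ for $t\in\R$. This function is non-decreasing and bounded below. By \eqn{eq-width} and \eqn{eq-gap-lower}, $g(t)=O(\log t)$ as $t\to\infty$. Put
$$
S=\{t\ge2:\ g(t+4\log t)-g(t-4\log t)>1/\log t\}.
$$
The measure of $S\cap[0,T]$ is at most
$$
\log T\int_0^T\big[g(t+4\log T)-g(t-4\log T)\big]dt=O(\log^3T).
$$
For $\log n\notin S$ the claim follows from \eqn{eq-sandwich}. $\Box$

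\subsection{Proof of (iii) and of the finite limit in (ii)}

We begin with a tilted form of \eqn{eq-W2}. Let $\theta>0$ be any number with $V(\theta)<\infty$. Put $\nu(z)=\lambda\E[e^{\theta Z}\bI\{Z>z\}]$, and let $G$ be the solution of $G=1+v^{-1}G*\nu$; it is positive and non-decreasing. Let $Q(x)=e^{\theta x}W(x)$. Integrating \eqn{eq-W2} gives $vQ=v+Q*\nu-\theta(V(\theta)-v)\,Q*1$. That is,
\begin{equation}\label{eq-tilt}
Q=G-\frac{\theta(V(\theta)-v)}v\,G*Q .
\end{equation}

Take $\theta=\zeta$ and let $v\uparrow v_{**}$. The Laplace transform of $G$ at $y\in(0,\zeta)$ is
$$
\frac{v}{(\zeta-y)\big(V(\zeta-y)-v_{**}\big)-\Delta y},
$$
provided the denominator is positive. Define $\Lambda\to\infty$ by $V(\zeta-1/\Lambda)-v_{**}=\Delta$. Put
$$
\tilde G(x)=\frac{\zeta\Delta\Lambda}{v}G(\Lambda x),\qquad \tilde Q(x)=\frac{\zeta\Delta\Lambda}{v}Q(\Lambda x).
$$
By \eqn{eq-tilt}, $\tilde Q=\sum_{k\ge1}(-1)^{k-1}\tilde G^{*k}$.

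By regular variation, the Laplace transform of $\tilde G$ tends to $y^{-p}$ at each $y>0$. The continuity theorem for Laplace transforms and the monotonicity of $\tilde G$ give $\tilde G(x)\to x^{p-1}/\Gamma(p)$, uniformly on compact subsets of $[0,\infty)$. Eventually the transform at $y=2$ is below $1/2$. Then $\tilde G(x)\le e^{2x}$ by monotonicity, and $\tilde G^{*k}(x)\le2^{1-k}e^{2x}$. Consequently
\begin{equation}\label{eq-Q-limit}
\tilde Q\to e_p\ \mbox{ locally uniformly},\qquad |\tilde Q(x)|\le2e^{2x}.
\end{equation}

The Laplace transform of $e_p$ is $1/(1+y^p)$ for $y>1$. For a non-negative function, the abscissa of convergence is a singular point of the transform. So if $e_p$ were non-negative, the formula would hold for all $y>0$. Differentiating at $0$ would then give $\int_0^\infty xe_p(x)dx=0$, which is absurd. Hence $x_p$ exists.

We claim that $L/\Lambda\to x_p$. Suppose first that $L/\Lambda>x'>x_p$ along a subsequence. By Lemma~\ref{lem-riccati}, $\tilde Q$ is positive and log-concave on $[0,x']$. So $\tilde Q(x_p)\ge\min\{\tilde Q(x_p/2),\tilde Q(x)\}$ for $x\in(x_p,x')$. In the limit, $e_p$ vanishes on $(x_p,x')$, which contradicts analyticity. Thus $\limsup L/\Lambda\le x_p$.

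Now fix $x'\in(0,x_p)$. Choose $\delta>0$ so small that eventually $\int_0^\delta\tilde G\le1/3$. On $[0,\delta]$ we then have $\tilde G^{*k}\le3^{1-k}\tilde G$, so $\tilde Q>0$ there. Together with \eqn{eq-Q-limit}, this shows that eventually $W>0$ on $[0,x'\Lambda]$. So $U$ decreases on that interval.

By \eqn{eq-Q-limit}, $W$ decays exponentially once $\zeta\Lambda>2$. Then $U$ has a limit at infinity, which is $0$ by \eqn{eq-U}. Therefore $vU(x'\Lambda)=\int_{x'\Lambda}^\infty W$. This is a positive multiple of
$$
\zeta\Lambda\int_0^\infty e^{-\zeta\Lambda s}\,\tilde Q(x'+s)\,ds,
$$
which tends to $e_p(x')>0$. Hence eventually $L>x'\Lambda$, and the claim is proved.

By \eqn{eq-Ln}, at $v=v_n$ we have $1/\Lambda\sim\zeta x_p/\log n$. This gives (iii). If $D=0$ and $V''(\zeta)<\infty$, then $V(\zeta-y)-v_{**}\sim V''(\zeta)y^2/2$. So the finite limit in (ii) is the case $p=2$. $\Box$

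\subsection{Proof of (iv)}

The values of $\zeta$ and $D$ follow from $V'(\alpha)=-\alpha^{-2}+\lambda\int_0^\infty ze^{\alpha z}\bar J(z)dz<0$. Fix $y\in\R$. For $t\to\infty$, define $\epsilon$ and $\theta$ by
$$
\epsilon t=(\beta-2)\log t+2\log\log t+y,\qquad \theta=\alpha+\epsilon .
$$
Let $V_0$, $U_0$, $W_0$ correspond to the truncated jump size $\min\{Z,t/2\}$, and take $v=v(t,y)\doteq V_0(\theta)$. We will decide whether $L(v)$ is above or below $t$.

{\em The speed.} Splitting the integral at $\sqrt t$ and $t/4$, we have
$$
\int_0^{t/2}z(e^{\epsilon z}-1)e^{\alpha z}\bar J(z)dz
=O\big(\epsilon\sqrt t+e^{\epsilon t/4}t^{-(\beta-2)/2}+e^{\epsilon t/2}t^{-(\beta-2)}\big),
$$
which is bounded by a negative power of $t$. Also $\int_{t/2}^\infty(1+\epsilon z)e^{\alpha z}\bar J(z)dz=o(1/t)$. It follows that
\begin{equation}\label{eq-vty}
V_0'(\theta)\to-D,\qquad v(t,y)=v_{**}-D\epsilon+o(1/t).
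\end{equation}

{\em The truncated wave.} Apply \eqn{eq-tilt} to the truncated jumps. Since $v=V_0(\theta)$, we get $e^{\theta x}W_0(x)=G(x)$. Here $\int_0^\infty\nu=v+\theta V_0'(\theta)<v$. So $G(x)$ increases in $x$ to $v/(\theta|V_0'(\theta)|)$, which tends to $B\doteq v_{**}/(\alpha D)$.

Let $G_*$ be the function $G$ for the untruncated jumps, tilt $\alpha$ and speed $v_{**}$. It increases to $B$. By Fatou's lemma, $\liminf_tG(x)\ge G_*(x)$ for each $x$. Hence $G(x)\to B$ as $x$ and $t$ tend to infinity jointly.

As $W_0$ decays exponentially, $vU_0(x)=\int_x^\infty W_0>0$. Therefore $e^{\theta x}U_0(x)\to B/(\alpha v_{**})$, uniformly in $x\in[t/2,t]$.

{\em The large jumps.} Let $K(z)=\lambda\bar J(z)\bI\{z\ge t/2\}$. Taking Laplace transforms in \eqn{eq-W1} shows that $U=U_0-v^{-2}\,W_0*W*K$. Since $W=W_0$ on $[0,t/2]$, we have $U=U_0$ on that interval, and for $x\in[t/2,t]$
$$
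e^{\theta x}U(x)=e^{\theta x}U_0(x)-\frac\lambda{v^2}\int_{t/2}^x(G*G)(x-z)\,e^{\theta z}\bar J(z)\,dz .
$$
The subtracted term increases in $x$. At $x=t$, substitute $z=t-s/\epsilon$ and use dominated convergence. The term is asymptotic to
$$
\frac{\lambda bB^2}{v_{**}^2}\cdot\frac{t^{-\beta}e^{\epsilon t}}{\epsilon^2},
\qquad\mbox{which tends to}\qquad
\frac B{\alpha v_{**}}\,e^{y-y_*},\quad y_*=\log\frac{D(\beta-2)^2}{\lambda b}.
$$
So, for large $t$, $L(v(t,y))>t$ if $y<y_*$, and $L(v(t,y))<t$ if $y>y_*$. Since $L(\cdot)$ is increasing, \eqn{eq-vty} now gives, as $v\uparrow v_{**}$,
\begin{equation}\label{eq-expansion}
v_{**}-v=\frac DL\big[(\beta-2)\log L+2\log\log L+y_*+o(1)\big],\qquad L=L(v).
\end{equation}

{\em The width at $v=v_n$.} Apply \eqn{eq-tilt} to the untruncated jumps with $\theta=\alpha$. On $[0,L]$ it gives $Q\le G$. As $\int_0^\infty\nu=v_{**}-\alpha D$, the function $G$ is bounded uniformly for $v$ near $v_{**}$. With \eqn{eq-r}, this gives $\lambda\bar J(L)\le r=O(e^{-\alpha L})$.

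By \eqn{eq-r-bounds}, $\log(1/R(v))=\alpha L+O(\log L)$. Theorem~\ref{thm-main} then gives
$$
\alpha L(v_n)=\log n+O(\log\log n).
$$
Substituting this in \eqn{eq-expansion} completes the proof. $\Box$

\end{document}
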